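\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\GG{\mathcal{G}}

\begin{document}

\title{Exact Covariant Actions for Loop Quantum Cosmology with a Self-Interacting Scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Order reduction is known to provide a covariant action for flat isotropic loop quantum cosmology (LQC), for simple matter and to first order in the deviation from general relativity. We solve the problem to all orders for a self-interacting scalar, among local actions that are polynomial in the curvature and in derivatives of the scalar and contain no other field. For a non-zero analytic potential $V\geq 0$, such an action exists if and only if $V''>0$ at every zero of $V$. For the quadratic and Starobinsky potentials, and for any potential with non-degenerate critical points, we construct an action with finitely many terms that has every LQC trajectory, bounce included, as an exact solution. For $\lambda\phi^4$ no action exists, even at first order. The same criterion governs every modified Friedmann equation with a $\rho^2$ term, and without that term there is no obstruction.
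\end{abstract}
\maketitle

Traced backwards with general relativity (GR), an expanding universe filled with ordinary matter ends at a singularity. In loop quantum cosmology (LQC) it passes instead through a bounce into an earlier contracting phase \cite{aps}. For a flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) spacetime and a scalar with potential $V(\phi)$, the standard effective equations are
\be
\label{lqc}
3H^2=\rho\left(1-\frac{\rho}{\rho_c}\right),\qquad \ddot\phi+3H\dot\phi+V'=0,
\ee
where $H$ is the Hubble rate, $\rho=\dot\phi^2/2+V$, $\rho_c$ is the critical density and $8\pi G=1$. We take these equations as given and ask whether they come from a covariant action.

Since eqs.~(\ref{lqc}) have no more degrees of freedom than GR, higher-derivative corrections to the action might seem to be excluded. Sotiriou \cite{sot} pointed out that they are allowed if one uses order reduction \cite{old}, which keeps only the solutions that are perturbative in the corrections. For $V=0$ he obtained the gravitational Lagrangian $f(R)=R+R^2/(18\rho_c)+\ldots$, leaving the higher terms undetermined, and suggested that the method would extend to a self-interacting scalar. It has since been applied to other curvature invariants, to barotropic fluids and to other loop quantizations \cite{red}. These calculations are first order in the deviation from GR, so they do not control the bounce, and several of the actions contain logarithms of the curvature. Related comparisons with higher-curvature and Brans--Dicke theories appear in Refs.~\cite{comp}.

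The bounce itself has been described with an independent connection \cite{pal}, with non-polynomial invariants \cite{np} and with a mimetic clock \cite{mim}. Most recently, Afshordi and Giesel \cite{cus} gave an exact action without new propagating modes for minimally coupled matter with positive enthalpy. It uses an additional cuscuton field, whose gradient appears under a square root and selects a foliation. Polynomial curvature theories need no such structure, and there are some that put any chosen power $H^{2n}$ into the Friedmann equation. In four dimensions, however, $H^4$ is missing from the list \cite{cg}, and this is the first correction that LQC requires.

Two questions of Ref.~\cite{sot} therefore remain: can the action be completed to all orders, and can a potential be included? We answer both. The action can be completed, generically with finitely many terms and exactly through the bounce. For $V\geq0$ the one exception is a scalar that is massless and self-interacting in a Minkowski vacuum, and then no action of this kind exists at all.

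We first fix the problem. Let $\epsilon=1/\rho_c$, $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $X=-\phi^\mu\phi_\mu/2$, with signature $(-+++)$. We consider the Lagrangians
\be
\label{class}
\LL=\LL_0+\epsilon\LL_1+\epsilon^2\LL_2+\ldots,\qquad \LL_0=\frac{R}{2}+X-V.
\ee
Each $\LL_k$ is required to be \emph{polynomial}. By this we mean a finite sum of complete contractions of the Riemann tensor, $\phi_\mu$ and their covariant derivatives, with coefficients that are smooth functions of $\phi$. The number of derivatives is not restricted, and the coefficients may depend on the choice of the smooth potential $V$.

It costs nothing to treat a general Friedmann equation $3H^2=F(\rho)$, with
\be
F=\rho+c_2\epsilon\rho^2+c_3\epsilon^2\rho^3+\ldots.
\ee
LQC has $c_2=-1$ and no further terms. We use the metric $ds^2=-N^2dt^2+v^{2/3}d\vec x^{\,2}$. A dot denotes $N^{-1}d/dt$, and a prime the derivative of a function with respect to its argument. We write $p=\dot\phi$, $H=\dot v/(3v)$, $\rho=X+V$ and $\DD h=\dot h+3Hh$. The equations to be reproduced are $E_1=E_2=E_3=0$, where
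\begin{align}
E_1&=3H^2-F(\rho),\qquad E_2=\dot H+XF'(\rho),\nonumber\\
E_3&=\dot p+3Hp+V'.\label{eom}
\end{align}
The second follows from the other two when $H\neq0$. A Lagrangian \emph{reproduces} them to a given order if their solutions solve its field equations to that order in $\epsilon$.

By symmetry, the field equations on flat FLRW are those obtained by varying $\int dt\,Nv\LL$ with respect to $N$, $v$ and $\phi$. We write $\LL\simeq\tilde\LL$ if, on flat FLRW, the two differ by a total derivative $\DD h$ and by terms at least quadratic in the $E_i$ and their derivatives. Such terms do not contribute to the field equations on a solution of eqs.~(\ref{eom}).

The construction begins with a Lagrangian that is exact but not yet covariant. Choose $\alpha(\rho)$ and $\beta(\rho)$ such that
\be
\label{bez}
\alpha F+\beta F'=1.
\ee
If $F$ is a formal series, take $\alpha=0$ and $\beta=1/F'$. If $F$ is a polynomial with simple roots, B\'ezout's identity lets us take $\alpha/\epsilon$ and $\beta$ to be polynomials in $\epsilon\rho$. In both cases $\beta(0)=1$. Define
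\be
\label{master}
\LL_*=2X+2\beta\dot H+\alpha H\dot\rho+\mu\,(3H^2-F),
\ee
with $\mu=\beta+(\alpha-2\beta')X$. On solutions the two middle terms add up to $\dot\rho/(3H)$. In LQC this is proportional to the rate of change of the holonomy angle. That angle is what makes the mimetic Lagrangian multivalued \cite{mim,cus}, but eq.~(\ref{bez}) turns its derivative into a polynomial.

To see that $\LL_*$ is exact, vary about a solution of eqs.~(\ref{eom}), on which $\dot\rho=-6HX$. The variation of $\mu$ multiplies $E_1$ and drops out. After integration by parts, the coefficients of $Nv\,\delta H$ and $Nv\,\delta\rho$ are, respectively,
\begin{align}
&6\mu H+\alpha\dot\rho-2\DD\beta=(\alpha-2\beta')(\dot\rho+6HX)=0,\nonumber\\
&(2\beta'-\alpha)\dot H-3\alpha H^2-\mu F'=-\alpha F-\beta F'=-1.\nonumber
\end{align}
The remaining dependence on $v$ is the overall factor, which multiplies $\LL_*=2X(1-\beta F'-\alpha F)=0$. In the two middle terms of eq.~(\ref{master}) the overall factor $N$ cancels against the dot. What is left of the variation is
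\be
\int dt\,v\left[N(\delta X-V'\delta\phi)+2X\delta N\right].
\ee
Since $\delta X=p\,(\delta\phi)\dot{}-2X\delta N/N$, this equals $-\int dt\,NvE_3\,\delta\phi=0$. We have not divided by $H$, $p$ or $F'$, so the argument holds at the bounce and at turning points of $\phi$.

Now define $B(\rho)$ by $B'=2\beta'-\alpha$ and $B(0)=3$, and let $C=B-3\beta$. Integrating $\alpha H\dot\rho$ by parts and using $R=6\dot H+12H^2$ gives
\be
\label{master2}
\LL_*\simeq\frac{B}{6}R+(C-3B'X)H^2+2X-\mu F.
\ee
At $\epsilon=0$ we have $B=3$, $C=0$ and $\mu=1$, and this is $\LL_0$. The difference $C(\rho)-C(V)$ is divisible by $X$, and $6XH^2=G^{\mu\nu}\phi_\mu\phi_\nu$, with $G_{\mu\nu}$ the Einstein tensor. Hence every term of eq.~(\ref{master2}) is the value of a polynomial scalar, except $C(V)H^2$.

To deal with this term, put $q=-Hp$ and $\Delta=\Box\phi=V'-E_3$. On flat FLRW, without using any field equation,
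\begin{align}
&\phi^\mu{}_\nu={\rm diag}(\Delta-3q,\,q,\,q,\,q),\nonumber\\
&G^0{}_0=-3H^2,\qquad G^i{}_j=-(2\dot H+3H^2)\delta^i_j,\nonumber\\
&R^{\mu\nu\sigma\tau}\phi_{\mu\sigma}\phi_{\nu\tau}=6(\dot H+H^2)(\Delta-3q)q+6H^2q^2.\nonumber
\end{align}
Neither $q$ nor $H^2$ is a polynomial scalar, but the following products are:
\begin{align}
Xq&=\tfrac16\left(2X\Delta+\phi^\mu\phi^\nu\phi_{\mu\nu}\right),\nonumber\\
q^2&=\tfrac13G^{\mu\nu}\phi_\mu\phi_\nu\equiv Z_1,\nonumber\\
\Delta q&=\tfrac16\left(\Delta^2-\phi^{\mu\nu}\phi_{\mu\nu}\right)+2Z_1\equiv Z_2,\nonumber\\
H^2q^2&=-\tfrac19G^{\mu\sigma}G_\sigma{}^\nu\phi_\mu\phi_\nu\equiv Z_3,\label{Z}\\
H^2\Delta q&=\tfrac16R(Z_2-3Z_1)+4Z_3\nonumber\\
&\quad-\tfrac16R^{\mu\nu\sigma\tau}\phi_{\mu\sigma}\phi_{\nu\tau}\equiv Z_4,\nonumber\\
H^2\Delta^2&=6Z_4-8Z_3-\tfrac13RZ_1\nonumber\\
&\quad-\tfrac13G^{\mu\nu}\phi_{\mu\sigma}\phi^\sigma{}_\nu\equiv Z_5.\nonumber
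\end{align}
The potential enters because $V'$ can be traded for $\Delta$:
\begin{align}
V'^2q&\simeq(2V'-\Delta)Z_2,\label{r1}\\
V'^2H^2&\simeq Z_5+\tfrac13(V'^2-\Delta^2)F(\rho),\label{r2}\\
F(\rho)V'q&\simeq3V'H^2q+F(\rho)Z_2-3Z_4.\label{r3}
\end{align}
The two sides differ by $qE_3^2$, $(V'+\Delta)E_1E_3/3$ and $-qE_1E_3$, respectively, so these relations may be multiplied by any function. Integration by parts gives two more. For any $h(\phi)$,
\be
\label{parts}
hH^2\simeq h'q-\tfrac16hR,\qquad h'H^2q\simeq\tfrac18h\,\GG,
\ee
where $\GG=24H^2(\dot H+H^2)$ is the Gauss--Bonnet invariant.

Suppose that there are smooth functions $g_i(\phi)$, of order $\epsilon$, such that
\be
\label{ideal}
C'(V)=g_1V'+g_2V''+g_3F(V).
\ee
Applying the first of eqs.~(\ref{parts}) with $h=C(V)$, and then with $h=g_2V'^2/2$, yields
\begin{align}
C(V)H^2\simeq{}&-\tfrac16C(V)R+\left(g_1-\tfrac12g_2'\right)V'^2q\nonumber\\
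&+\tfrac12g_2V'^2\left(H^2+\tfrac16R\right)+g_3F(V)V'q.\label{fix}
\end{align}
Eqs.~(\ref{r1}) and (\ref{r2}) make the second and third terms polynomial. In the last term, $F(V)$ may be replaced by $F(\rho)$ at the cost of a multiple of the polynomial scalar $Xq$. Eq.~(\ref{r3}) then leaves only
\be
\label{gb}
3g_3V'H^2q\simeq\tfrac38\,y\,\GG,\qquad y'=g_3V'.
\ee
We have thus obtained a covariant polynomial Lagrangian $\LL\simeq\LL_*$ of the form (\ref{class}). It contains at most second derivatives of the fields.

It remains to solve eq.~(\ref{ideal}). If $F(V)$, $V'$ and $V''$ have no common zero, take
\be
(g_1,g_2,g_3)=\frac{C'(V)\,\big(V',\,V'',\,F(V)\big)}{V'^2+V''^2+F(V)^2}.
\ee
As a series in $\epsilon$, this has smooth coefficients whenever $V$, $V'$ and $V''$ have no common zero. If $V'$ and $V''$ alone have none, $F(V)$ can be omitted from the formula. If $c_2=0$, the formal choice of $\beta$ gives $C'=F''/F'^2$, which is divisible by $F$. Then $g_3=C'(V)/F(V)$ and $g_1=g_2=0$ work for every potential. Finally, for constant $V$ the first of eqs.~(\ref{parts}) suffices by itself.

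Order reduction of these actions yields eqs.~(\ref{eom}) and nothing else. Set $N=1$, and take a series solution whose leading term has $H\neq0$ at some time. At each order the unknowns obey the linearized equations of GR, with sources fixed by the lower orders, and the constraint determines the correction to $H$ at that time. The series is therefore fixed by the initial values of $v$, $\phi$ and $p$ and by the sign of $H$. Eqs.~(\ref{eom}) have a solution with the same data, and we have shown that it solves the field equations. So the two coincide.

For LQC, eq.~(\ref{bez}) is solved by $\alpha=4\epsilon$ and $\beta=1-2\epsilon\rho$, so that $B=3-8\epsilon\rho$ and $C=-2\epsilon\rho$. The result is especially short when $V=\sigma V'^2$ for a smooth $\sigma(\phi)$, because eq.~(\ref{r2}) then applies directly:
\begin{align}
\LL={}&\left(\frac12-\frac43\epsilon\rho\right)R+\frac{11}{3}\epsilon\,G^{\mu\nu}\phi_\mu\phi_\nu+2X\nonumber\\
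&-(1-2\epsilon\rho+8\epsilon X)\,\rho(1-\epsilon\rho)\nonumber\\
&-2\epsilon\sigma\left[Z_5+\frac13\big(V'^2-(\Box\phi)^2\big)\rho(1-\epsilon\rho)\right].\label{explicit}
\end{align}
For $V=m^2\phi^2/2$ one has $\sigma=1/(2m^2)$. For the Starobinsky potential $V_0(1-e^{-k\phi})^2$ one has $\sigma=e^{2k\phi}/(4k^2V_0)$. For the free scalar of Ref.~\cite{sot}, $\sigma=0$ and
\be
\label{free}
\LL=\LL_0+\epsilon\left[\frac{11}{3}G^{\mu\nu}\phi_\mu\phi_\nu-\frac43XR-5X^2\right]+6\epsilon^2X^3.
\ee
No higher terms are needed. The reduced equations are exactly eqs.~(\ref{lqc}), and their solutions solve the unreduced equations at every density up to $\rho_c$.

The construction extends to several canonical scalars $\phi^I$, provided that the critical points of $V$ are non-degenerate. Eqs.~(\ref{master})--(\ref{master2}) are unchanged. Polarizing eqs.~(\ref{Z}) shows that $H^2\Delta_I\Delta_J$ and $S_{IJ}=\Delta_Iq_J+\Delta_Jq_I$ are polynomial, and hence so is
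\be
2q_I\Delta_J\Delta_K=\Delta_JS_{IK}+\Delta_KS_{IJ}-\Delta_IS_{JK}.
\ee
The derivatives $V_I=\partial_IV$ are coordinates near each critical point. A partition of unity therefore gives $C(V)=\sigma^{IJ}V_IV_J+h$, with $h$ constant near each critical point. The first part is handled as in eq.~(\ref{r2}). The second gives $\partial_Ih\,q_I$ by eq.~(\ref{parts}), and $\partial_Ih$ is a smooth combination of products $V_JV_KV_L$. Up to terms quadratic in $V_I-\Delta_I$, such a product is a sum of terms with at least two factors $\Delta$, which completes the argument.

We return to a single field and turn to the case left out. Let $c_2\neq0$ and
\be
\label{deg}
V=\lambda\phi^n+O(\phi^{n+1}),\qquad \lambda>0,\quad n=4,6,\ldots.
\ee
One might hope that terms with more derivatives would help here. We will show that no polynomial $\LL_1$ reproduces eqs.~(\ref{eom}) even at first order. From now on, $\simeq$ and ``on shell'' refer to the equations of GR.

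Suppose that such an $\LL_1$ exists. The non-covariant correction $3c_2H^4$ also reproduces eqs.~(\ref{eom}) at first order, as one sees by varying $N$ and $\phi$. Insert the same solution into both sets of equations and subtract. It follows that all Euler--Lagrange expressions of
\be
\MM=\LL_1-3c_2H^4
\ee
vanish on every expanding solution of GR. This alone does not imply $\MM\simeq0$, since $\LL_0$ has the same property. We will instead derive a contradiction from the symplectic form of $\MM$.

First we simplify $\LL_1$, by the usual elimination of terms proportional to the field equations \cite{wein}. Let $J$ denote the expressions in which each term contains a differentiated $\phi$, and $J^2$ those in which each term contains at least two. We claim that
\be
\label{normal}
\LL_1\simeq U(\phi)+A(\phi)R+W,\qquad W\in J^2,
\ee
with $U$ and $A$ smooth and $W$ a polynomial scalar.

The Weyl tensor and all parity-odd scalars vanish on FLRW and can be dropped. Write
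\be
R_{\mu\nu}=\phi_\mu\phi_\nu+Vg_{\mu\nu}+\EE_{\mu\nu}-\tfrac12g_{\mu\nu}\EE^\sigma{}_\sigma,
\ee
where $\EE_{\mu\nu}=G_{\mu\nu}-\phi_\mu\phi_\nu-(X-V)g_{\mu\nu}$ vanishes on shell. Integration by parts gives $\LL_1\simeq P+\EE^{\mu\nu}\Lambda_{\mu\nu}$, with $P$ and $\Lambda_{\mu\nu}$ built from $\phi$ and its derivatives alone. A term of $P$ with exactly one differentiated $\phi$ moves into $J^2$ after one more integration by parts.

Inside $\Lambda_{\mu\nu}$ we may use the equations of GR. Consider a term with a single factor $\nabla^k\phi$ in which two derivatives are contracted. Commute these until they act first, set $\Box\phi=V'$, and eliminate the curvature produced by the commutators. Modulo $J^2$, this lowers $k$ by two. By induction, $\Lambda_{\mu\nu}=z_1(\phi)g_{\mu\nu}+z_2(\phi)\phi_{\mu\nu}$ modulo $J^2$. The first term contributes $z_1(4V-2X-R)$, which has the form (\ref{normal}). The second contributes $z_2G^{\mu\nu}\phi_{\mu\nu}+z_2V\Box\phi$ modulo $J^2$. Both of these move into $J^2$ on integrating by parts, because $\nabla_\mu G^{\mu\nu}=0$. This proves the claim, and by eq.~(\ref{parts}) we may take
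\be
\label{M}
\MM=U-6AH^2-6A'Hp-3c_2H^4+W.
\ee

Next we use the covariant phase space \cite{lw}. Set $N=1$. Expanding solutions of GR near the vacuum are the integral curves of a vector field $\xi$ on the space of data $(v,\phi,p)$, where $(\phi,p)\neq(0,0)$ and $H=\sqrt{\rho/3}$. The boundary term in $\delta(v\MM)$ defines a one-form $\Theta$ on this space. The $v$ and $\phi$ equations of $\MM$ say that $\pounds_\xi\Theta=d(v\MM)$. Its lapse equation says that its energy vanishes, $i_\xi\Theta=v\MM$. Hence $\Omega=d\Theta$ is invariant under $\xi$ and satisfies $i_\xi\Omega=0$.

Since $v$ enters $v\MM$ only as an overall factor and through $H$, we have $\Omega=d(v\eta)$, with $\eta$ a one-form on the $(\phi,p)$ plane. The same statements hold for $\LL_0$, whose one-form $\eta_0=2\,dH+p\,d\phi$ does not vanish. In three dimensions, the two-forms annihilated by $\xi$ are all proportional. Therefore $\Omega=\nu\,\Omega_0$, where $\nu$ is constant along each solution. Contraction with $v\partial_v$ gives
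\be
\label{nu}
\eta=\nu\,\eta_0.
\ee

We evaluate $\nu$ on the line $p=0$. There $3H^2=V$ and $\eta_0(\partial_\phi)=HV'/V$. The contribution of $W$ to $\eta$ is
\be
\label{etaW}
\eta_W=\sum_{k\geq0}\Pi_k\,d\phi^{(k)}+\sum_{k\geq0}K_k\,dH^{(k)}-\tfrac13dK_{-1},
\ee
where superscripts count time derivatives and the Ostrogradsky momenta are
\begin{align}
\Pi_k&=\sum_{i\geq0}(-\DD)^i\frac{\partial W}{\partial\phi^{(k+1+i)}}\in J,\nonumber\\
K_k&=\sum_{i\geq0}(-\DD)^i\frac{\partial W}{\partial H^{(k+1+i)}}\in J^2.\nonumber
\end{align}
On shell $\dot p=-3Hp-V'$ and $\dot H=-X$. All these quantities then become polynomials in $p$ and $H$, with coefficients smooth in $\phi$, and each element of $J$ becomes a combination of $p$ and $V'$. At $p=0$, elements of $J$ thus contain a factor $V'$, and elements of $J^2$ a factor $V'^2$.

Moreover, $W$ is even under time reversal, so each term of eq.~(\ref{etaW}) is odd. At $p=0$ an odd quantity is $H$ times a smooth function of $\phi$. Apart from $\Pi_0\,d\phi$, every term of eq.~(\ref{etaW}) therefore contains one factor $H$, two factors $V'$ and one differentiation. By eq.~(\ref{deg}), the differentiation costs at most a factor $1/\phi$. These terms contribute $O(HV'^2/\phi)$ to $\eta(\partial_\phi)$, and this is $O(\phi HV')$.

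The remaining momentum is odd and belongs to $J$. On shell it can thus be written as
\be
\Pi_0=Hj_0(\phi,X)+p\,j_1(\phi,X),
\ee
where $j_0(\phi,0)=V'j(\phi)$ and all these functions are smooth. The $\phi$ equation of $\MM$ reads
\be
\DD\Pi_0=U'+A'(4V-2X)+\partial_\phi W.
\ee
Differentiate it with respect to $p$ at $p=0$. Since $\partial_\phi W$ is even and lies in $J^2$, the right-hand side gives $O(HV')$. Using $\dot X=-6HX-V'p$, the left-hand side gives $H(\partial_\phi j_0-V'\partial_Xj_0)$. Hence $(V'j)'=O(V')$, which forces $j(0)=0$. We conclude that $\eta_W(\partial_\phi)=O(\phi HV')$.

The other terms of eq.~(\ref{M}) contribute
\be
-6A'H\,d\phi+d\left(4AH+2A'p+4c_2H^3\right)
\ee
to $\eta$. At $p=0$, eq.~(\ref{nu}) now gives
\be
\label{nu2}
\nu=2A-\frac{2V}{V'}A'+2c_2V+O(\phi V),
\ee
which tends to $2A(0)$ as $\phi\to0$.

Consider a solution released from rest at a small value of $\phi$. Because $\dot\rho=-3Hp^2$, it stays in the potential well and, by LaSalle's principle, approaches the vacuum. In particular $H\to0$. On the other hand, $p^2\leq6H^2$ implies $|\dot H/H|\leq\sqrt{3/2}\,|p|$, so $\int|p|\,dt$ must diverge. As $\phi$ is bounded, $p$ changes sign at arbitrarily late times. The solution thus meets the line $p=0$ at points that tend to $\phi=0$. Since $\nu$ is constant along it, $\nu=2A(0)$ at its starting point, which was arbitrary. Eq.~(\ref{nu2}) becomes
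\be
\left(\frac{A-A(0)}{V}\right)'=c_2\frac{V'}{V}+O(1),
\ee
and therefore
\be
\label{log}
A=A(0)+c_2V\ln V+O(V).
\ee
A smooth function that is $O(\phi^n\ln|\phi|)$ is also $O(\phi^n)$. Eq.~(\ref{log}) is thus impossible for $c_2\neq0$, which is the desired contradiction.

The logarithm provides a check between the two halves of our argument. Where $V>0$, eq.~(\ref{ideal}) can always be solved by $g_3=C'(V)/F(V)$. At first order, eq.~(\ref{gb}) then gives the term $\frac34c_2\epsilon\,\GG\ln V$. Bringing it to the form (\ref{normal}), with $\GG=R^2/6$ and $R=4V$ on de Sitter space, one finds $A=c_2V\ln V$, in agreement with eq.~(\ref{log}). A logarithm multiplying $\GG$ is the leading term of the Wess--Zumino action for the Euler anomaly \cite{ks}. The link between $H^4$ corrections, that anomaly and logarithmic horizon entropy is known \cite{anom}. What we have found is that the logarithm can be traded for polynomial terms at a massive vacuum, but not at a massless interacting one.

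Collecting the results, we have proved the following for the equation $3H^2=F(\rho)$ together with the unmodified Klein--Gordon equation.

(i) A polynomial covariant action reproduces them to all orders if $c_2=0$, or if $V$ is constant, or if $V$, $V'$ and $V''$ have no common zero.

(ii) If $F$ is a polynomial with simple roots, and either $V$ is constant or $F(V)$, $V'$ and $V''$ have no common zero, the action can be taken to have finitely many terms. Every solution of eqs.~(\ref{eom}) then solves its field equations exactly. For LQC this covers every potential without a degenerate critical point at $V=0$ or $V=\rho_c$.

(iii) If $c_2\neq0$ and $V$ has a minimum of the form (\ref{deg}), no polynomial covariant action reproduces them even at first order.

Every zero of a non-zero analytic $V\geq0$ either has $V''>0$ or is of the form (\ref{deg}). For such potentials, then, \emph{LQC has a polynomial covariant action if and only if all Minkowski vacua are massive}. In particular, the extension to self-interacting scalars proposed in Ref.~\cite{sot} succeeds for $m^2\phi^2$ and fails for $\lambda\phi^4$. It also follows that no polynomial gravitational action gives eq.~(\ref{lqc}) for arbitrary minimally coupled matter. Any description with that generality needs extra fields, non-locality or non-polynomial terms.

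These statements concern flat FLRW backgrounds, which do not fix the action uniquely. Our actions couple the scalar non-minimally, and the coefficient $1/m^2$ in eq.~(\ref{explicit}) shows that they are not uniform in the mass. Their unreduced equations are in general of higher order and have further solutions, which order reduction discards. We make no claim about the stability of the unreduced theories, or about agreement with LQC for perturbations, spatial curvature or the anisotropic models discussed in Ref.~\cite{sot}. A natural next step is to ask whether the freedom that remains in the action can be used to match any of the existing prescriptions for perturbations in LQC.

\end{document}
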